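\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Infinitely many Lagrangian slice disks with the same exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many Lagrangian slice disks in the $4$-ball with Weinstein deformation equivalent exteriors. Their boundaries are distinct knots with a common Stein fillable contact-$(+1)$ surgery. For every $N$ we also construct a single Legendrian knot bounding $N$ such disks, no two of which are isotopic even when the boundary may move. These disks can be taken to be topologically isotopic. This settles the Lagrangian version of a problem of Hitt and Sumners and answers questions of Breen.
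\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much does the exterior $X_D=B^4\setminus\nu(D)$ remember about a slice disk $D$? Hitt and Sumners \cite{HS81} counted the isotopy classes of disks with a given exterior, and asked whether this number can be arbitrarily large, or even infinite. (Isotopies may move the boundary unless we say otherwise.) Infinite families in higher dimensions soon appeared; see for instance \cite{Suc85}. In dimension four they came much later. Abe and Tange \cite{AT22} found infinitely many ribbon disks with one exterior and distinct boundaries, and Meier and Zupan \cite{MZ23} found such families with a common boundary.

Breen \cite{Bre26} recently posed the problem for Lagrangian disks. A Lagrangian slice disk in $(B^4,\omega_{\mathrm{st}})$ is \emph{regular} \cite{EGL20} if it is a co-core for a Weinstein structure homotopic to the standard one. Its exterior is then a Weinstein domain. The index $\zeta_\omega(D)$ counts the Hamiltonian isotopy classes of regular disks whose exteriors are Weinstein deformation equivalent to $X_D$. Breen proved that $\zeta_\omega$ is unbounded, using a move that passes stabilizations from one $2$-handle to another. The supply of stabilizations is finite, and so is each of his families. He showed that neither of the two smooth constructions above can be Lagrangian, and left the following open.

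\begin{question}\cite[Question 1.8]{Bre26}\label{q:infinite}
Is $\zeta_\omega$ ever infinite? Can infinitely many Legendrian knots have the same tight contact-$(+1)$ surgery?
\end{question}

\begin{question}\cite[Question 1.9]{Bre26}\label{q:same}
Can one Legendrian knot bound two non-isotopic regular disks with Weinstein deformation equivalent exteriors?
\end{question}

\subsection{Main results} The answer to both questions is yes.

\begin{theorem}\label{thm:infinite}
There are a Weinstein domain $X$, with two $1$-handles and one $2$-handle, and Legendrian knots $\Lambda_n\subset(S^3,\xi_{\mathrm{st}})$, $n\in\Z$, with the following properties.
\begin{enumerate}
\item Each $\Lambda_n$ bounds a regular Lagrangian slice disk $D_n$ whose exterior is Weinstein deformation equivalent to $X$.
\item For some $n_0$, the knots $\Lambda_n$ with $n\geq n_0$ are pairwise smoothly non-isotopic.
\end{enumerate}
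In particular $\zeta_\omega(D_0)=\infty$. One can take $\pi_1(X)=\langle t,g\mid r\rangle$ for any cyclically reduced word $r$ that has exponent sum $0$ in $t$, has exponent sum $1$ in $g$, and contains a subword $tg^it$ with $i\in\Z$.
\end{theorem}

For example, $r=gt^2gt^{-1}g^{-1}t^{-1}$ gives the trefoil group. The boundary of $X$ is contact-$(+1)$ surgery on every $\Lambda_n$, so we obtain the following.

\begin{corollary}
There is a Stein fillable contact $3$-manifold that is contact-$(+1)$ surgery on infinitely many smoothly distinct Legendrian knots in $(S^3,\xi_{\mathrm{st}})$.
\end{corollary}

The earlier infinite families, due to Casals, Etnyre and Kegel \cite{CEK24}, have overtwisted $(+1)$-surgeries. Our second result shows that the exterior and the Legendrian boundary together do not determine the disk, even if the topological isotopy class is also given.

\begin{theorem}\label{thm:same}
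Fix $N\geq2$. There is a Legendrian knot $\Lambda\subset(S^3,\xi_{\mathrm{st}})$ bounding regular Lagrangian slice disks $L_0,\dots,L_{N-1}$ with the following properties.
\begin{enumerate}
\item The exteriors of the $L_k$ are all Weinstein deformation equivalent.
\item For $k\neq l$, no diffeomorphism of $B^4$ carries $L_k$ to $L_l$.
\end{enumerate}
In addition, one can arrange either of the following.
\begin{enumerate}
\item[(a)] For $k\neq l$, no homeomorphism of $B^4$ carries $L_k$ to $L_l$.
\item[(b)] The disks $L_k$ are all topologically isotopic relative to the boundary.
\end{enumerate}
\end{theorem}

Li and Tange \cite{LT21} found Lagrangian disks with diffeomorphic exteriors that are not isotopic \emph{relative to the boundary}; see also \cite{CSP26} for large families of fillings. As Breen points out, the standard such pair is exchanged by a symmetry of the knot. We prove Theorem~\ref{thm:same} by destroying the symmetries of a knot while keeping those of its surgery. Part (b) also takes as input an exotic pair of disks from \cite{GHKP23}.

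\begin{remark}[Comparison with earlier constructions]
We never compare two handlebodies by handleslides. We fix the exterior and vary the last $2$-handle, whose co-core is the disk, as in the description of regular disks by Conway, Etnyre and Tosun \cite{CET21}. All other $2$-handles cancel for \emph{every} framing, so they can be chosen smoothly and made Legendrian afterwards. This is how we avoid the framing obstruction of \cite[Remark 1.5]{Bre26}. The disks in Theorem~\ref{thm:infinite} have meridians $tg^n$. Varying a meridian in this way goes back to Suciu \cite{Suc85}, and the underlying smooth operation is an annulus twist \cite{Oso06,AT22}. Links that cancel in several different ways are familiar from the RBG construction \cite{MP23}.
\end{remark}

\begin{remark}[Connected sums]
Breen also asks whether a nontrivial $K\#\overline K$ can be Lagrangian slice \cite[Question 1.11]{Bre26}. Known results rule this out. Dynnikov and Prasolov \cite{DP13} proved that $\mathrm{TB}(K)+\mathrm{TB}(\overline K)=-\alpha(K)$, where $\alpha$ is the arc index. By \cite{EH03}, $\mathrm{TB}(K\#\overline K)=1-\alpha(K)$. A Lagrangian slice knot has $\mathrm{TB}=-1$ \cite{Cha10}, so $\alpha(K)=2$ and $K$ is trivial.
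\end{remark}

\subsection{Open questions} Our knots are satellites, and we prove only that our disks are regular.

\begin{question}
Do Theorems~\ref{thm:infinite} and~\ref{thm:same} hold with decomposable disks and hyperbolic boundaries?
\end{question}

\begin{question}
Can infinitely many Legendrian knots that are not slice share a tight contact-$(+1)$ surgery?
\end{question}

We do not address the question on non-destabilizable handles in \cite[Question 1.10]{Bre26}.

\subsection*{Organization} Section~\ref{sec:construction} builds both families and proves part (1) of each theorem. Section~\ref{sec:obstruction} distinguishes the disks.

\section{Construction}\label{sec:construction}

We write $E(K)$ for the exterior of a knot $K\subset S^3$, and $M(c)$ for surgery on a framed knot $c\subset M$. A Legendrian knot always carries the framing of Legendrian surgery, one less than the contact framing. We put $S_k=\#^k\,S^1\times S^2$ and $[x,y]=xyx^{-1}y^{-1}$.

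\subsection{A smooth criterion}
Call a $k$-component link $R\subset S_k$ \emph{canceling} if there are $k$ disjoint spheres, one for each component, each meeting its own component transversely once and missing the others. Integral surgery on a knot that meets a sphere once removes an $S^1\times S^2$ summand. Hence every integral surgery on a canceling link gives $S^3$.

For an oriented link $R$ and an oriented knot $T\subset S^3$, let $R^T$ be obtained by tying a local copy of $T$ into each component. If $R$ is canceling, then so is $R^T$. The knot $T$ will be arbitrary in this section and chosen in Section~\ref{sec:obstruction}.

\begin{lemma}\label{lem:criterion}
Let $X'$ be a Weinstein domain with boundary $M$. Let $V\subset M$ be a compact $3$-dimensional submanifold and $R\subset M\setminus V$ a smooth $k$-component link. Make $R^T$ Legendrian by any isotopy in $M\setminus V$, and attach Weinstein $2$-handles along it to obtain $X$.

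Suppose $c\subset\operatorname{int}V$ is a Legendrian knot such that $M(c)\cong S_k$ and $R$ is canceling in $M(c)$. Then the co-core of a Weinstein $2$-handle attached to $X$ along $c$ is a regular Lagrangian slice disk in $B^4$ with exterior $X$. Its boundary $\Lambda_c$ depends only on the contact pair $(\partial X,c)$, and contact-$(+1)$ surgery on $\Lambda_c$ gives $\partial X$.
\end{lemma}

\begin{proof}
The new Weinstein domain is bounded by an integral surgery on the canceling link $R^T\subset M(c)$, which is $S^3$. Every Weinstein filling of $S^3$ is deformation equivalent to the standard ball \cite[Theorem 16.6]{CE12}. So the co-core is a regular slice disk with exterior $X$, and removing it performs contact-$(+1)$ surgery on its boundary; compare \cite[Theorem 1.1]{CET21}. The group of co-orientation preserving contactomorphisms of $(S^3,\xi_{\mathrm{st}})$ is connected \cite{Eli92}. We may therefore prescribe the contactomorphism from the boundary of the new domain to $S^3$, which gives the claim about $\Lambda_c$.
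\end{proof}

The point is that $X$ does not depend on $c$. It remains to find a single link $R$ that cancels for many $c$.

\subsection{The infinite family}\label{sec:infinite}
Let $F$ be a torus with one boundary component. Let $t,g\subset F$ be simple closed curves meeting once. Let $a$ be an arc that meets $t$ once and misses $g$, and $a'$ an arc that meets $g$ once and misses $t$.

Take $X'=F\times D^2$, a ball with two Weinstein $1$-handles. The contact structure on $M=\partial X'\cong S_2$ is supported by the open book $(F,\mathrm{id})$, and $\pi_1(M)=\pi_1(F)$ is the free group $\F=\langle t,g\rangle$. Let $V\cong F\times[-1,1]$ be one half of the open book. Let $R^0$ be a copy of $g$ on a page outside $V$.

For $n\in\Z$, let $c_n\subset F\times\{0\}$ be the image of $t$ under the $n$th power of a Dehn twist $\tau$ about $g$, with the sign chosen so that $c_n$ represents $tg^n$. This curve is non-separating. By Legendrian realization, a small isotopy inside $V$ makes it Legendrian with contact framing equal to the page framing. Its surgery framing is thus one less than the page framing.

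\begin{lemma}\label{lem:beta}
\leavevmode
\begin{enumerate}
\item For every $n$, $M(c_n)\cong S^1\times S^2$ and $R^0$ is canceling in $M(c_n)$.
\item There is a simple closed curve $\beta\subset\partial V$, freely homotopic to $[t,g]$, that bounds a properly embedded disk in $V(c_n)$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims concern only the smooth framed isotopy class of $c_n$ in $V$, so we regard $c_n$ as lying on $F\times\{0\}$.

A properly embedded arc $b\subset F$ determines a sphere $\partial(b\times D^2)\subset M$. The sphere of $a$ meets $c_n$ once, so $M(c_n)\cong S^1\times S^2$. The sphere of $\tau^n(a')$ misses $c_n$ and meets $R^0$ once. This proves (1).

Near the disk $a\times[-1,1]\subset V$, all the curves $c_n$ coincide with a single arc of $t$. Let $\theta\colon V\to V$ be a full twist along this disk, with that arc as its axis. Then $\theta$ fixes every $c_n$ pointwise and changes its framing by one. Choose the direction of the twist so that the surface $F'=\theta(F\times\{0\})$ induces the surgery framing on every $c_n$, and put $\beta=\partial F'$.

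Cutting $F'$ along $c_n$ leaves a pair of pants. Its two new boundary circles bound disjoint meridian disks of the surgery torus, so $\beta$ bounds a disk in $V(c_n)$. Since $\theta$ acts trivially on $\pi_1(V)$, the curve $\beta$ is homotopic to $\partial F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(1)]
The commutator subgroup of $\F$ is normally generated by $[t,g]$. By the assumption on exponent sums, we can write
\[
r=g\prod_{i=1}^{s} y_i\,[t,g]^{\pm1}\,y_i^{-1},\qquad y_i\in\F .
\]
Take $s$ parallel copies of $\beta$ on $\partial V$. Join them to $R^0$ by disjoint bands that otherwise avoid $V$. Since $\pi_1(M\setminus V)\to\pi_1(M)$ is onto, the bands can be chosen so that the band sum represents $r$. Push it off $V$ and call it $R$.

In $M(c_n)$ the copies of $\beta$ bound disjoint disks inside $V(c_n)$. The interiors of these disks miss $R^0$ and the bands. Sliding across them isotopes $R$ to $R^0$, so $R$ is canceling in $M(c_n)$ for every $n$. Lemma~\ref{lem:criterion} now gives one Weinstein domain $X$, with $\pi_1(X)=\langle t,g\mid r\rangle$, and disks $D_n$ with exterior $X$ and boundary $\Lambda_n=\Lambda_{c_n}$.
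\end{proof}

\subsection{The family with common boundary}\label{sec:same}
Let $J_0$ be a nontrivial Legendrian knot bounding two regular disks $\Delta^+$ and $\Delta^-$. These will be specified in Section~\ref{sec:finish}. Indices below lie in $\Z/N$.

\subsubsection*{A symmetric knot}
Let $\sigma\in SO(2)\subset U(2)$ be rotation through $2\pi/N$. It acts freely on $S^3$ and preserves the flat Lagrangian disk $B^4\cap\R^2$. Choose an orbit of $N$ points on the boundary of this disk. At each point form a boundary connected sum with a copy of $(B^4,\Delta^\pm)$, equivariantly, using a Weinstein $1$-handle that contains a Lagrangian band.

Let $\Delta_k$ be the regular disk obtained by using $\Delta^-$ in position $k$ and $\Delta^+$ elsewhere. All the $\Delta_k$ have the same Legendrian boundary $J=\#^NJ_0$, which is invariant under the induced free contact action of $\sigma$ on $S^3$.

Each exterior $X_{\Delta_k}$ is bounded by the contact-$(+1)$ surgery $Y$ on $J$. This manifold contains the exterior $E$ of a $\sigma$-invariant neighborhood of $J$. By construction, $\sigma^k\colon E\to E$ extends to a Weinstein isomorphism $X_{\Delta_0}\to X_{\Delta_k}$.

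Let $c_0\subset E$ be a Legendrian push-off of $J$, perturbed so that its translates $c_j=\sigma^j(c_0)$ are disjoint. Let $V_j=\sigma^j(V_0)$ be disjoint tubular neighborhoods of them. In $Y$, each $c_j$ is Legendrian isotopic to the dual knot of the surgery. Thus $Y(c_0)\cong S^3$ and $Y\setminus\nu(c_0)\cong E(J)$, and attaching a $2$-handle to $X_{\Delta_k}$ along $c_0$ recovers the pair $(B^4,\Delta_k)$.

\subsubsection*{New handles}
Attach $N$ Weinstein $1$-handles to $X_{\Delta_k}$, with feet in $E\setminus\bigcup V_j$ and cyclically permuted by $\sigma$. The new boundary is $M=Y\#S_N$, and $\sigma$ acts freely on its part $M^\circ=E\#S_N$. Let $R^0=\bigcup_j\sigma^j(R^0_0)$ be a link in $M^\circ\setminus\bigcup V_j$, where $R^0_0$ runs once over the $0$th handle and over no other. This link is canceling in $M(c_0)\cong S_N$.

Choose a base point on $R^0_0$ in $E$. Let $h$ be the class of $R^0_0$, and put $A_0=\pi_1(E\setminus\bigcup V_j)$. Let $m_j\in A_0$ be a based curve of the surgery slope on $\partial V_j$, and let $\lambda\in A_0$ be a meridian of $c_0$. Choose a list $x_1,\dots,x_q$ that generates $A_0$ and begins with
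\[
x_1=m_0,\qquad x_2=1,\qquad x_3=\lambda .
\]
Define $w_0=h$ and $w_{i+1}=[w_i,m_i]$ for $0\leq i<N$, and set
\begin{equation}\label{eq:word}
z=m_0^{p}\,w_N\,m_0^{-p},\qquad u=x_1h\,x_2h\cdots x_qh,\qquad \omega=uzu^{-1}.
\end{equation}
The integers $p$ and $q$ will be fixed in Section~\ref{sec:symmetry}; the list can be lengthened by adding $1$'s. As a formal word, $\omega$ becomes trivial when any one of the letters $h,m_0,\dots,m_{N-1}$ is deleted.

\begin{lemma}\label{lem:braid}
There is a link $R=\bigcup_jR_j\subset M^\circ\setminus\bigcup V_j$, with $R_j=\sigma^j(R_0)$, such that $R_0$ represents $h\omega$ and $R$ is canceling in $M(c_0)$.
\end{lemma}

\begin{proof}
Let $P$ be a disk with one hole for each of the letters $h$, $m_i$ and $x_s$, and let $*$ be an interior base point. Embed $P\times[0,1]$ in $M^\circ\setminus\bigcup\operatorname{int}V_j$ so that:
\begin{itemize}
\item the loop around each hole represents the corresponding element of $A_0*\langle h\rangle$;
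\item it meets $\partial V_i$ exactly in the annulus over the boundary of the hole $m_i$;
\item it meets $R^0$ exactly in the arc $\{*\}\times[0,1]\subset R^0_0$;
\item its translates under $\sigma$ are disjoint.
\end{itemize}
This is possible by general position in the quotient by $\sigma$, because $P\times[0,1]$ is a neighborhood of a graph. In the quotient, the holes $m_i$ go to $N$ disjoint parallel curves on a single torus.

Let $\gamma\colon[0,1]\to P$ be a loop at $*$ spelling $\omega$. Replace the arc $\{*\}\times[0,1]$ by the graph of $\gamma$, and do the same in every translate. This defines $R$.

The $j$th translate of $P\times[0,1]$ meets $\partial V_0$ along the hole $m_{-j}$, in an annulus of the surgery slope. In $M(c_0)$ we can fill this hole with a thickened meridian disk of the surgery torus. We obtain $N$ disjoint products $P_j\times[0,1]$, each meeting $R$ only in the graph of $\gamma$. The loop $\gamma$ is null-homotopic in $P_j$, and the graphs of a null-homotopy form an isotopy back to the vertical arc. So $R$ is isotopic to $R^0$ in $M(c_0)$.
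\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}(1)]
Form $R^T$ and make it Legendrian equivariantly, away from $\bigcup V_j$, by working in the quotient by $\sigma$. Let $X_k$ be obtained from $X_{\Delta_k}$ by attaching the $1$-handles above and then Weinstein $2$-handles along $R^T$. The new handles are permuted by $\sigma$, so the isomorphism $X_{\Delta_0}\to X_{\Delta_k}$ extends to a Weinstein isomorphism $X_0\to X_k$.

Apply Lemma~\ref{lem:criterion} with the knot $c_0$ to obtain a regular disk $L_k$ with exterior $X_k$. The contact pair $(\partial X_k,c_0)$ does not depend on $k$, so the disks $L_k$ have a common Legendrian boundary $\Lambda$.
\end{proof}

We record a smooth description of these disks. The new $1$- and $2$-handles form a cobordism $W$ from $Y\setminus\nu(c_0)\cong E(J)$ to $E(\Lambda)$. They cancel after surgery on $c_0$, so $W$ is the exterior of a concordance $C\subset S^3\times[0,1]$ from $J$ to $\Lambda$. This concordance does not depend on $k$, and
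\begin{equation}\label{eq:stack}
L_k=\Delta_k\cup C,\qquad X_k=X_{\Delta_k}\cup_{E(J)}W .
\end{equation}

\section{Obstruction}\label{sec:obstruction}

\subsection{Local knots pin the handles}
The purpose of $T$ is to make the $2$-handles visible in the knot exterior. In the situation of Lemma~\ref{lem:criterion}, put $Z_c=M\setminus\nu(c\cup R)$.

\begin{lemma}\label{lem:pin}
Let $c$ and $c'$ satisfy the hypotheses of Lemma~\ref{lem:criterion} for the same link $R$. Suppose that no component of $R$ meets a sphere in $M\setminus c$ or $M\setminus c'$ transversely in exactly one point. Then $Z_c$ and $Z_{c'}$ are irreducible with incompressible boundary.

Suppose also that $T$ is hyperbolic and $E(T)$ is not diffeomorphic to a JSJ piece of $Z_c$ or $Z_{c'}$. Then every diffeomorphism $E(\Lambda_c)\to E(\Lambda_{c'})$ extends, after an isotopy, over the $2$-handles attached along $R^T$. It thereby induces a diffeomorphism
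\[
f_1\colon(M\setminus\nu(c),\,R^T)\to(M\setminus\nu(c'),\,R^T).
\]
If $T$ is chiral and non-invertible, then $f_1$ preserves the orientations of $M$ and of $R^T$.
\end{lemma}

\begin{proof}
Take $T$ nontrivial. The exterior of $c\cup R^T$ is the union of $Z_c$ with, for each component $R_j$, a copy $E_j$ of $E(T)$ and a composing space $Q\times S^1$. Here $Q$ is a pair of pants and $S^1$ is the meridian. An integral filling turns $Q\times S^1$ into a thickened torus, and the core of the filling becomes a fiber. Hence
\[
E(\Lambda_c)=Z_c\cup E_1\cup\dots\cup E_k .
\]
The framed belt circle of the $j$th handle is the meridian of $T$ on $\partial E_j$, with the surface framing.

Suppose $\partial E_j$ compresses in $Z_c$. The knot $R_j$ has infinite order in $H_1(M(c))$, so the compressing slope is its meridian. The compressing disk and a meridian disk then form a sphere meeting $R_j$ once, contrary to hypothesis. So the tori $\partial E_j$ are incompressible in $E(\Lambda_c)$. Therefore $\Lambda_c$ is knotted, and $Z_c$ is irreducible with incompressible boundary.

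Under the further hypothesis, the $E_j$ are exactly the JSJ pieces of $E(\Lambda_c)$ that are diffeomorphic to $E(T)$, and likewise for $c'$. After an isotopy, a diffeomorphism therefore permutes them. It preserves their meridians up to sign \cite{GL89}. So it can be made to permute the framed belt circles, and then it extends over the handles, viewed upside down.

If $T$ is chiral and non-invertible, every self-diffeomorphism of $E(T)$ preserves the orientation and the oriented meridian. This gives the last claim.
\end{proof}

\subsection{The infinite family}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(2)]
Use the notation of Section~\ref{sec:infinite}. Recall Nielsen's theorem that $\mathrm{Out}(\F)=GL_2(\Z)$. If $R$ met a sphere once, then $r$ would be primitive. Being homologous to $g$, it would be conjugate to $g$. This is false, so the first hypothesis of Lemma~\ref{lem:pin} holds.

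We need one knot $T$ that works for all $n$. Put $g_\pm=g\times\{\pm\frac12\}\subset V$ and
\[
Z_*=M\setminus\nu(R\cup c_0\cup g_+\cup g_-).
\]
Surgeries on $g_+$ and $g_-$ with opposite slopes $\pm1/n$, measured from the page framing, return $V$ relative to its boundary and carry $c_0$ to $c_n$. So every $Z_{c_n}$ is a Dehn filling of $Z_*$. Simplicial volume does not increase under Dehn filling, and it is additive over JSJ pieces \cite{Thu80,Som81}. Choose a hyperbolic knot $T$ whose exterior has larger simplicial volume than $Z_*$. Then Lemma~\ref{lem:pin} applies to every pair $c_n,c_m$.

Suppose $\Lambda_n$ and $\Lambda_m$ are smoothly isotopic. The resulting diffeomorphism of exteriors preserves Seifert longitudes. These are the meridians of $c_n$ and $c_m$, because $\partial X$ is smooth $0$-surgery on each knot. So $f_1$ extends to a diffeomorphism $(M,R^T,c_n)\to(M,R^T,c_m)$.

Let $\Gamma\subset\mathrm{Out}(\F)$ be the subgroup that preserves $r$ up to conjugacy and inversion. We have shown that some element of $\Gamma$ takes the homology class $\pm(t+ng)$ to $\pm(t+mg)$. Elements of $\Gamma$ preserve $\pm g$ in homology, so they act on the classes $\pm(t+ng)$ by maps $n\mapsto\pm n+s$.

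Suppose an element acts as translation by $s\neq0$. Its square is represented by
\[
t\mapsto tg^{2s},\qquad g\mapsto g,
\]
and preserves the conjugacy class of $r$. For a cyclically reduced word, add up the exponents $i$ over all cyclic subwords $tg^it$. This sum is a conjugacy invariant. The automorphism above causes no cancellation between letters $t^{\pm1}$, and it adds $2s$ to each such exponent. Since $r$ has at least one such subword, we have a contradiction.

Thus $\Gamma$ acts on $\Z$ either trivially or through a single reflection. Any $n_0$ beyond the center of that reflection has the required property.
\end{proof}

\subsection{Breaking the symmetry}\label{sec:symmetry}
Return to the notation of Section~\ref{sec:same}. Let $A=\pi_1(Y\setminus c_0)\cong\pi_1(E(J))$. Applying $\sigma^j$ and then including into $M\setminus c_0$ gives homomorphisms
\[
\rho_j\colon A_0*\langle h\rangle\to B_j:=A*\langle h_j\rangle\ \subset\ G:=\pi_1(M\setminus c_0)=A*\langle h_0\rangle*\dots*\langle h_{N-1}\rangle ,
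\]
with $\rho_j(A_0)=A$ and $\rho_j(h)=h_j$. The knot $R_j$ represents $r_j=\rho_j(h\omega)$.

Each $\rho_j(m_i)$ has infinite order, since it generates $H_1(Y)\cong\Z$. The element $\rho_0(\lambda)$ is a Seifert longitude of the nontrivial knot $J$. For $j\neq0$, the element $\rho_j(\lambda)$ is a meridian of $c_j$, which has not been removed. Hence
\begin{equation}\label{eq:lambda}
\rho_j(\lambda)\neq1\iff j=0 .
\end{equation}

In a word in $B_j$, call the letters $h_j^{\pm1}$ \emph{stable}. Call the elements of $A$ between consecutive stable letters \emph{syllables}; they may be trivial. For a cyclically reduced word containing a stable letter, the cyclic sequence of stable letters and syllables is a conjugacy invariant.

Free factors are malnormal, so $w\notin A$ and $1\neq m\in A$ imply $[w,m]\notin A$. By induction $\rho_j(w_N)\notin A$. Fix $p$ in \eqref{eq:word} so large that, for every $j$, the reduced word for $\rho_j(z)$ begins and ends with a nontrivial element of $A$. Then fix $q$ larger than the number of stable letters in any $\rho_j(z)$. Writing a bar for $\rho_j$, the word
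\begin{equation}\label{eq:normal}
r_j=h_j\,\bar x_1\,h_j\,\bar x_2\cdots h_j\,\bar x_q\,h_j\;\bar z\;h_j^{-1}\,\bar x_q^{-1}\cdots h_j^{-1}\,\bar x_1^{-1}
\end{equation}
is cyclically reduced. It has a unique longest run of positive stable letters, and this run begins at the first letter.

The knot group $A$ is freely indecomposable and not cyclic. We use three standard facts about free products, which follow from the Kurosh subgroup theorem and \cite{FR40}.
\begin{enumerate}
\item[(i)] The intersection of a subgroup with a free factor is a free factor of that subgroup.
\item[(ii)] The nontrivial proper free factors of $B_j$ are the conjugates of $A$ and of the groups $\langle ah_jb\rangle$ with $a,b\in A$.
\item[(iii)] After composition with an inner automorphism, every isomorphism $B_0\to B_j$ preserves $A$ and sends $h_0$ to some $ah_j^{\pm1}b$ with $a,b\in A$.
\end{enumerate}

\begin{lemma}\label{lem:inner}
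No $r_j$ lies in a proper free factor of $B_j$. If an automorphism $\alpha$ of $G$ permutes the conjugacy classes of the $r_j$, then $\alpha$ agrees on $A$ with an inner automorphism of $G$.
\end{lemma}

\begin{proof}
The word $r_j$ has exponent sum one in $h_j$ and more than one stable letter. The first claim follows from (ii).

After composing with an inner automorphism, assume $\alpha(r_0)=r_j$. By (i), the group $\alpha(B_0)\cap B_j$ is a free factor of both $\alpha(B_0)$ and $B_j$, and it contains $r_j$. By the first claim it equals both. So $\alpha(B_0)=B_j$.

Using (iii), conjugate again so that $\alpha(A)=A$ and $\alpha(h_0)=ah_j^{\pm1}b$. Now $\alpha(r_0)$ is conjugate to $r_j$ in $B_j$, and comparing exponent sums gives $\alpha(h_0)=ah_jb$. Substituting this into \eqref{eq:normal} for $r_0$ causes no cancellation of stable letters. The longest positive runs of $\alpha(r_0)$ and $r_j$ must correspond. Comparing their first $q$ syllables gives
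\[
b\;\alpha(\rho_0(x_s))\;a=\rho_j(x_s),\qquad 1\leq s\leq q .
\]
Since $x_2=1$, we get $b=a^{-1}$. Since $x_3=\lambda$, equation \eqref{eq:lambda} forces $j=0$. The elements $\rho_0(x_s)$ generate $A$, so $\alpha$ acts on $A$ as conjugation by $a$.
\end{proof}

If $R_j$ met a sphere in $M\setminus c_0$ once, then $r_j$ would generate a free factor of $G$, and hence of $B_j$ by (i). Lemma~\ref{lem:inner} excludes this, so the first hypothesis of Lemma~\ref{lem:pin} holds.

The pretzel knots $P(3,5,2i+1)$ with $i\geq3$ are pairwise distinct. They are hyperbolic \cite{Men84} and non-invertible \cite{Tro63}, and they are chiral because their signatures are nonzero. Let $T$ be one of them whose exterior is not among the finitely many JSJ pieces of $Z_{c_0}$.

\begin{proposition}\label{prop:extend}
Every diffeomorphism $f$ of $E(\Lambda)$ is isotopic to one that extends to a diffeomorphism of $W$ equal to the identity on the rest of $\partial W$. Consequently, if a diffeomorphism of $B^4$ carries $L_k$ to $L_l$, then there is one that does so and fixes $\partial B^4$ pointwise.
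\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pin}, $f$ extends over the $2$-handles. It induces an orientation preserving diffeomorphism $f_1$ of $M\setminus\nu(c_0)\cong E(J)\#S_N$ that permutes the oriented components of $R^T$. By Lemma~\ref{lem:inner}, $f_1$ acts on $A$ by conjugation.

The mapping class group of such a connected sum is generated by diffeomorphisms of the summands, interchanges and spins of the $S^1\times S^2$ summands, and slides \cite{McC86}. Each of these extends over $E(J)\times[0,1]$ with its $1$-handles. So $f$ extends to a diffeomorphism $\Phi$ of $W$.

The restriction of $\Phi$ to $E(J)$ preserves orientation. It induces an inner automorphism of $A$, because $A$ is its own normalizer in $G$. By Waldhausen's theorem \cite{Wal68} it is isotopic to the identity, and we isotope $\Phi$ accordingly. A diffeomorphism of $S^1\times S^1\times[0,1]$ that fixes one end is isotopic to the identity relative to that end. So a further isotopy makes $\Phi$ the identity on the vertical boundary of $W$ as well.

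Now suppose a diffeomorphism $\Psi$ carries $L_k$ to $L_l$, and let $f$ be the map it induces on $E(\Lambda)$. By \eqref{eq:stack}, $\Phi$ extends by the identity to a diffeomorphism of $(B^4,L_l)$. Then $\Phi^{-1}\Psi$ carries $L_k$ to $L_l$, and its restriction to $(S^3,\Lambda)$ is isotopic to the identity. Absorb this isotopy in a collar.
\end{proof}

\subsection{The family with common boundary}\label{sec:finish}
It remains to choose $J_0$ and $\Delta^\pm$. The Legendrian knot $\overline{9_{46}}$ bounds two decomposable Lagrangian disks \cite{Ekh16,LT21}, and decomposable disks are regular \cite{CET21}. Smoothly, they are the two ribbon disks obtained by cutting a band of the genus one Seifert surface. They kill different summands of the Alexander module \cite[Section 5]{CP21}.

\begin{proof}[Proof of Theorem~\ref{thm:same}(2) with (a)]
Take $J_0=\overline{9_{46}}$ with these two disks. The kernels $H^\pm$ of the maps $\pi_1(E(J_0))\to\pi_1(X_{\Delta^\pm})$ are then different.

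Let $H_k\subset A$ be the corresponding kernel for $\Delta_k$. Abelianizing all summands of $J$ but the $k$th defines a map $A\to\pi_1(E(J_0))$. It sends $H_k$ onto $H^-$, and it sends $H_l$ onto $H^+$ for $l\neq k$. So the $H_k$ are pairwise distinct.

Each $r_j$ lies in the normal closure of $h_j$. Thus $h_j\mapsto1$ defines a retraction of $\pi_1(W)=G/\ncl{r_0,\dots,r_{N-1}}$ onto $A$. It follows that the normal closures $\ncl{H_k}\subset\pi_1(W)$ are pairwise distinct.

By \eqref{eq:stack}, $\pi_1(X_k)=\pi_1(W)/\ncl{H_k}$. The map $\pi_1(E(\Lambda))\to\pi_1(W)$ is onto, since $W$ is built from $E(\Lambda)$ using $2$- and $3$-handles. Hence the kernels $H'_k$ of the maps $\pi_1(E(\Lambda))\to\pi_1(X_k)$ are pairwise distinct.

A homeomorphism $(B^4,L_k)\to(B^4,L_l)$ would induce a self-homeomorphism of $E(\Lambda)$ taking $H'_k$ to $H'_l$. This map is isotopic to a diffeomorphism. By Proposition~\ref{prop:extend} it extends over $X_k$, so it preserves $H'_k$. Therefore $k=l$.
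\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}(2) with (b)]
Now let $J_0$ and $\Delta^\pm$ be the untwisted positive Whitehead doubles of $\overline{9_{46}}$ and of its two disks. Guth, Hayden, Kang and Park \cite{GHKP23} show that these disks are topologically isotopic relative to the boundary, and that they induce different maps on Khovanov homology, even up to sign.

We first check that $\Delta^\pm$ are regular Lagrangian disks. Add a full right-handed twist, consisting of two front crossings, between the strands of the Legendrian Whitehead pattern. Applied to a companion with $\mathrm{tb}=-1$, this pattern produces the untwisted positive double, with $\mathrm{tb}=-1$. In particular it takes the standard unknot to itself. The two disks for $\overline{9_{46}}$ give regular concordances from the standard unknot. Their satellites are again regular concordances from the standard unknot \cite{CNS16}, \cite[Theorem 1.11]{Bre24}. Capping these off gives $\Delta^\pm$.

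The disks $\Delta_k$ are topologically isotopic relative to the boundary. By \eqref{eq:stack}, the disks $L_k$ are related by homeomorphisms of $B^4$ that fix the boundary. The Alexander trick gives (b).

To distinguish them smoothly, regard disks as cobordisms from the empty link. (Mirroring everything, if necessary, does not affect the argument.) Fix $k\neq l$, and cap off all summands of $J$ but the $k$th with a reflected slice disk. This turns $\Delta_k$ and $\Delta_l$ into connected sums of $\Delta^-$ and $\Delta^+$, respectively, with $2$-knots. Summing with a $2$-knot does not change the induced map \cite{SS23}. So $\Delta_k$ and $\Delta_l$ induce different maps.

The exterior $W$ of $C$ has only $1$- and $2$-handles, so $C$ induces an injection on Khovanov homology \cite[Theorem 1.4]{GL22}. Hence $L_k$ and $L_l$ induce different maps. These maps are invariant up to sign under diffeomorphisms of $B^4$ that fix the boundary \cite{HS24}. By Proposition~\ref{prop:extend}, no diffeomorphism of $B^4$ carries $L_k$ to $L_l$.
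\end{proof}

\end{document}
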